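# A short proof of the integrability of the pentagram map on closed polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the theorem of Ovsienko, Schwartz and Tabachnikov that the pentagram map on closed $n$-gons is integrable. The commuting vector fields are written directly on closed polygons. Their independence, and that of the integrals, both follow from one first-order computation at the regular polygon, which amounts to summing a geometric series.

## 1. Introduction

Let $n\ge5$ and $K=\mathbb R$ or $\mathbb C$. Let $\mathcal C_n$ be the space of $n$-gons $(v_i)_{i\in\mathbb Z/n}$ in $\mathbb P^2(K)$ with no three vertices collinear, modulo projective transformations. Normalizing four vertices identifies $\mathcal C_n$ with a Zariski open subset of $K^{2n-8}$.

Schwartz's pentagram map $T$ [S1] sends $(v_i)$ to the polygon with vertices
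$$w_i=(v_iv_{i+2})\cap(v_{i+1}v_{i+3}).$$
We say that $T$ is defined at $v$ if $w\in\mathcal C_n$. All iterates are defined at the regular polygon, and hence at almost every polygon. Since $v_i=(w_{i-3}w_{i-2})\cap(w_{i-1}w_i)$, the map $T$ is injective and has invertible differential. All our constructions commute with cyclic relabelling, so the labelling convention for $w$ does not matter.

Put
$$d=n-4\quad(n\text{ odd}),\qquad d=n-5\quad(n\text{ even}).$$

**Theorem.** *There exist a regular map $R$ from $\mathcal C_n$ to a finite-dimensional vector space, commuting regular vector fields $Z_1,\dots,Z_d$ on $\mathcal C_n$, and a dense Zariski open set $U\subset\mathcal C_n$ with the following properties.*

1. *Wherever $T$ is defined, it preserves $R$, each $Z_i$, and $U$.*
2. *Each nonempty level set of $R|_U$ is an algebraic submanifold of dimension $d$, and $Z_1,\dots,Z_d$ form a basis of its tangent space at every point.*

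*Thus almost every point of $\mathcal C_n$ lies on a $T$-invariant algebraic submanifold of dimension $d$ with a $T$-invariant affine structure.*

The last sentence is Theorem 1 of [OST2].

### Previous proofs

I know of two proofs.

Ovsienko, Schwartz and Tabachnikov [OST2] embed $\mathcal C_n$ in the space of twisted polygons, which has an invariant Poisson bracket [OST1]. They show combinatorially that Schwartz's monodromy invariants [S3] Poisson commute, and then that their Hamiltonian fields are tangent to $\mathcal C_n$. The bulk of their paper proves two independence statements, by finding the dominant monomials of gradients and estimating tangent spaces along a degenerating family of polygons.

Soloviev [So] uses a Lax representation, computes the genus of the spectral curve, and constructs the direct and inverse spectral transforms. This also identifies the complex invariant manifolds with open subsets of Jacobians, which we do not attempt. Weinreich [W] extends this method, for twisted polygons, to algebraically closed fields of characteristic other than 2.

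### What is new

The new ingredient is the independence proof in §§3–4. We find local coordinates $p_j,q_j$ at the regular polygon, with two more coordinates $h_1,h_2$ when $n$ is even. To lowest order, suitable integrals are $p_jq_j$, $h_1^2$, $h_2^2$, and the vector fields act diagonally on the $p_j$. Both independence statements can then be read off. The proof of the Theorem needs no Poisson bracket, no tangency argument, no analysis of monomials and no theory of algebraic curves.

The formalism of §2 is adapted from known sources, but everything we use is proved here.

- The operators $A,B$ and their refactorization are due to Izosimov [I].
- The vector fields have the form of a rational reduction of the 2D Toda hierarchy, as in [BCRR].
- Up to normalization, $R$ is the spectral polynomial of [S3, So].
- The matrix $N(1)$ is the infinitesimal monodromy studied in [AI]; see also [G].

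Perturbing the double eigenvalues of a constant-coefficient operator is a classical idea for Hill's equation and KdV; see [KP].

All objects in §2 are defined over $\mathbb Q$. We work over $\mathbb C$ until the end of §4.

## 2. Integrals and vector fields

Lift a polygon to an $n$-periodic sequence $V=(V_i)$ of vectors in $\mathbb C^3$. There are unique $n$-periodic sequences $a,b,c$, all nowhere zero, such that
$$V_{i+3}+b_iV_{i+1}=a_iV_i+c_iV_{i+2}.\tag{1}$$
With the shift $(S\psi)_i=\psi_{i+1}$, this reads
$$BV=AV,\qquad A=a+cS^2,\quad B=bS+S^3.$$

Let $\mathcal G$ be the space of lifts modulo $GL_3$, a manifold of dimension $3n-9$. The projection $\mathcal G\to\mathcal C_n$ is a submersion. Its fibres are the orbits of the *rescalings* $V\mapsto gV$, where $g$ is a nowhere zero periodic scalar sequence. A rescaling replaces $A,B$ by $\hat gAg^{-1},\hat gBg^{-1}$, where $\hat g_i=g_{i+3}$.

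### The integrals

For $\lambda\ne0$, let $E_\lambda$ be the three-dimensional space of scalar sequences $\psi$ with $(B-\lambda A)\psi=0$. In the coordinates $(\psi_0,\psi_1,\psi_2)$, the operator $S^n$ acts on $E_\lambda$ by the matrix
$$M(\lambda)=C_{n-1}\cdots C_0,\qquad C_i=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda a_i&-b_i&\lambda c_i\end{pmatrix}.$$
Rescaling conjugates $M(\lambda)$. Hence the coefficients of the polynomial
$$R(z,\lambda)=\det(zI-M(\lambda))$$
are regular functions on $\mathcal C_n$. They form the map $R$. By an *integral* we mean a polynomial in these coefficients.

The solutions of (1) are all $n$-periodic exactly when $M(1)=I$. Solving (1) to first order with $V_0,V_1,V_2$ fixed gives, in the same way,
$$T_V\mathcal G=\{\text{periodic }(\delta a,\delta b,\delta c):\ \delta M(1)=0\}.\tag{2}$$

Since $M(1)=I$ on $\mathcal G$, the matrix
$$N(\lambda)=\frac{M(\lambda)-I}{\lambda-1}$$
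is polynomial in $\lambda$. We have
$$(\lambda-1)^3\det(\nu I-N(\lambda))=R(1+\nu(\lambda-1),\lambda).$$
By polynomial division, $\det(\nu I-N(\lambda))$ is an integral for all fixed $\nu$ and $\lambda$, including $\lambda=1$.

For even $n$ we also use the rescaling-invariant functions
$$h_1=\prod_{i\text{ even}}b_i-\prod_{i\text{ odd}}b_i,\qquad h_2=\prod_{i\text{ even}}\frac{c_i}{a_i}-\prod_{i\text{ odd}}\frac{c_i}{a_i},$$
where $i$ runs over $\mathbb Z/n$. *Their squares are integrals.* Indeed, at $\lambda=0$ the recurrence is $\psi_{i+3}=-b_i\psi_{i+1}$. So the eigenvalues of $M(0)$ are $0$ and $(-1)^{n/2}$ times the two products in $h_1$.

At $\lambda=\infty$ the backward recurrence is $\psi_i=-(c_i/a_i)\psi_{i+2}$. So $M^{-1}|_{\lambda=\infty}$ is related to $h_2$ in the same way. Finally $\det M=\lambda^n\prod a_i=\lambda^n$, so the characteristic polynomial of $M^{-1}$ is $-z^3\lambda^{-n}R(1/z,\lambda)$.

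### The vector fields

Consider the ring of formal series $\sum_{r\le r_0}f_rS^r$ whose coefficients $f_r$ are $n$-periodic sequences. The subscript $+$ denotes the part with $r\ge0$, which is an ordinary difference operator. Since $c$ is nowhere zero, $A$ is invertible in this ring. For $k\ge1$ put
$$L=A^{-1}B,\qquad \tilde L=BA^{-1},\qquad P_k=(L^{2k})_+,\qquad \tilde P_k=(\tilde L^{2k})_+ .$$
The series $L,\tilde L$ contain only odd powers of $S$, so $P_k,\tilde P_k$ contain only even powers.

Define a vector field $X_k$ on the space of lifts by
$$\dot V=P_kV.$$
The right side is periodic, so the polygon stays closed. The field commutes with $GL_3$. It also commutes with rescalings, which replace $P_k$ by $gP_kg^{-1}$. Hence it descends to regular vector fields on $\mathcal G$ and $\mathcal C_n$, again denoted $X_k$.

**Lemma 1.** *The fields $X_k$ commute and preserve $R$. Along $X_k$ we have*
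$$\dot A=\tilde P_kA-AP_k,\qquad \dot B=\tilde P_kB-BP_k,\tag{3}$$
$$\dot M=[\Pi_k,M],\qquad \dot N=[\Pi_k,N],\tag{4}$$
*where $\Pi_k(\lambda)$ is the matrix sending $(\psi_i)_{i=0}^2$ to $((P_k\psi)_i)_{i=0}^2$ for $\psi\in E_\lambda$.*

*Proof.* Put $D=B-A$, $Q_k=L^{2k}-P_k$ and $\tilde Q_k=\tilde L^{2k}-\tilde P_k$. Since $\tilde LD=DL$,
$$\tilde P_kD-DP_k=DQ_k-\tilde Q_kD.$$
The left side has no negative powers of $S$, and the right side has no powers above $S^1$. So $\dot D-(\tilde P_kD-DP_k)$ involves only $1,S,S^2$. Differentiating $DV=0$ shows that this operator annihilates $V$. It therefore vanishes, because $V_i,V_{i+1},V_{i+2}$ are independent. Its even and odd parts give (3).

By (3), if $\psi\in E_\lambda$ at time $0$, then $\psi+\varepsilon P_k\psi$ lies in $E_\lambda$ at time $\varepsilon$, modulo $\varepsilon^2$. Since $P_k$ commutes with $S^n$,
$$(M+\varepsilon\dot M)(I+\varepsilon\Pi_k)\equiv(I+\varepsilon\Pi_k)M \pmod{\varepsilon^2}.$$
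This gives (4), and hence $\dot R=0$.

Equations (3) also give $X_kL=[P_k,L]$, so $X_kP_l=[P_k,L^{2l}]_+$. Now
$$[X_k,X_l]V=(X_kP_l-X_lP_k-[P_k,P_l])V.$$
The operator on the right is the $+$ part of
$$[P_k,L^{2l}]+[L^{2k},P_l]-[P_k,P_l]=-[Q_k,Q_l],$$
and this $+$ part is zero. ∎

**Lemma 2.** *The map $T$ preserves $R$ and every $X_k$.*

*Proof.* By (1), $W=AV=BV$ is a lift of the image polygon. Mark the objects attached to $W$ with primes. The operator $A'B-B'A$ annihilates $V$ and involves only $S,S^3,S^5$. Since $V_{i+1},V_{i+3},V_{i+5}$ are independent,
$$A'B=B'A.$$
Hence $L'=\tilde L$ and $P_k'=\tilde P_k$. By (3),
$$\dot W=\dot AV+AP_kV=\tilde P_kAV=P_k'W,$$
so $T$ preserves $X_k$.

Next, $(B'-\lambda A')A=A'(B-\lambda A)$. So $A$ maps $E_\lambda$ to $E'_\lambda$, and it commutes with $S^n$. Suppose that $\psi\in E_\lambda$ and $A\psi=0$. Then $B\psi=0$, so $\psi\in E_1$, that is, $\psi_i=\ell(V_i)$ for a linear form $\ell$. The equation $A\psi=0$ says that $\ell(W_i)=0$ for all $i$, so $\ell=0$. Thus $A:E_\lambda\to E'_\lambda$ is an isomorphism, and $R'=R$. ∎

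## 3. The regular polygon

Let $\omega=\exp(2\pi\sqrt{-1}/n)$ and $s=1+\omega+\omega^{-1}$, so that $1<s<3$. Let $o$ denote the regular polygon $V_i=(\omega^{-i},1,\omega^i)$, as a point of $\mathcal G$ or of $\mathcal C_n$. A superscript $o$ denotes the value at this point.

At $o$ we have $a=1$ and $b=c=s$. All the $C_i$ equal a single matrix $C$, with characteristic polynomial
$$\chi_\lambda(t)=t^3-\lambda st^2+st-\lambda .$$
The roots of $\chi_1$ are $1,\omega,\omega^{-1}$.

Whenever the roots of $\chi_\lambda$ are simple, we write matrices in the eigenbasis $\mathbf e_t=(1,t,t^2)^{\mathsf T}$ of $C$, and index their entries by the roots. Locally the roots are holomorphic in $\lambda$. The matrix $N^o(\lambda)$ is diagonal, with entries
$$N^o_{tt}=\frac{t^n-1}{\lambda-1}.$$
We first find values of $\lambda$ at which two of these entries coincide.

Let $J$ be the set of pairs $j=(m,\rho)$, with $m$ an integer, $2\le m<n/2$ and $\rho>0$, such that
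$$(s-\rho^2)(s-\rho^{-2})=\gamma^2,\qquad\text{where }\gamma=2\cos(\pi m/n).\tag{5}$$
The left side equals $(s-1)^2-s(\rho-\rho^{-1})^2$. For $m=2$ we have $\gamma=s-1$, and the only solution is $\rho=1$. For $m>2$ we have $0<\gamma<s-1$, and there are two distinct solutions, reciprocal to each other. Hence
$$|J|=2\lceil n/2\rceil-5=d.$$

**Lemma 3.** *For each $j=(m,\rho)\in J$ there is $\lambda_j>0$ such that $\chi_{\lambda_j}$ has the three distinct roots*
$$t_\pm=\rho\exp(\pm\pi\sqrt{-1}\,m/n)\quad\text{and}\quad t_0>0.$$
*We have $\lambda_j=1$ if and only if $m=2$. With the roots ordered as $t_+,t_-,t_0$,*
$$N^o(\lambda_j)=\operatorname{diag}(\nu_j,\nu_j,\mu_j),\qquad \mu_j\ne\nu_j .$$

*Proof.* One of the factors on the left of (5) is positive because $s>1$, so both are. Put $t_0=(s-\rho^2)/(\gamma\rho)$ and $\lambda_j=\rho^2t_0$. The elementary symmetric functions of $t_+,t_-,t_0$ are
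$$\gamma\rho+t_0=s\lambda_j,\qquad \rho^2+\gamma\rho t_0=s,\qquad \rho^2t_0=\lambda_j,$$
where the first equality is equivalent to (5). So these three numbers are the roots of $\chi_{\lambda_j}$.

If $t_0=\rho$, the equalities give $1+\gamma=s\rho^2$ and $\rho^2(1+\gamma)=s$. Then $1+\gamma=s$, so $m=2$. For $m>2$ we therefore have $t_+^n=t_-^n=(-1)^m\rho^n\ne t_0^n$. In particular $\lambda_j\ne1$, and the claim follows.

For $m=2$ we have $t_0=\lambda_j=1$ and $t_\pm=\omega^{\pm1}$. Implicit differentiation gives
$$N^o_{tt}(1)=\frac nt\,\frac{\mathrm dt}{\mathrm d\lambda}=\frac{n(1+st^2)}{t\,\chi_1'(t)}=
\begin{cases}n(1+s)/(3-s),&t=1,\\ n(1-s)/(3-s),&t=\omega^{\pm1}.\end{cases}\tag{6}$$
Here we used $1+s\omega^2=(1+\omega)(1+\omega^2)$ and $\omega\chi_1'(\omega)=(\omega-1)(\omega^2-1)$. ∎

Define a matrix-valued function on $\mathcal G$ by
$$Y^j=N(\lambda_j)-N^o(\lambda_j).$$
We write it in the fixed basis $\mathbf e_{t_+},\mathbf e_{t_-},\mathbf e_{t_0}$, with indices $+,-,0$. The next lemma is the main computation.

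**Lemma 4.** *The differentials at $o$ of the functions $Y^j_{+-}$ and $Y^j_{-+}$ for $j\in J$, together with those of $h_1,h_2$ if $n$ is even, descend to a basis of $T_o^*\mathcal C_n$. The differentials at $o$ of $Y^j_{++}$ and $Y^j_{--}$ vanish.*

*Proof.* An infinitesimal rescaling at $o$ changes $Y^j$ by a commutator with $\operatorname{diag}(\nu_j,\nu_j,\mu_j)$. The upper left $2\times2$ block of such a commutator is zero. So all the differentials in the statement descend to $T_o\mathcal C_n$. We will exhibit a dual basis, up to nonzero factors.

*Step 1: the geometric series.* Let $\zeta^n=1$, and consider the variation
$$(\delta a_i,\delta b_i,\delta c_i)=\zeta^i(a^*,b^*,c^*).$$
Put $\varphi(t)=\lambda a^*-b^*t+\lambda c^*t^2$. Then $\delta C_i\,\mathbf e_t=\zeta^i\varphi(t)(0,0,1)^{\mathsf T}$. Lagrange interpolation gives $(0,0,1)^{\mathsf T}=\sum_u\mathbf e_u/\chi_\lambda'(u)$, the sum being over the roots of $\chi_\lambda$. From $\delta M=\sum_iC^{n-1-i}\,\delta C_i\,C^i$ we get, for any two roots $u,t$,
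$$\delta M_{ut}=\frac{\varphi(t)}{\chi_\lambda'(u)}\sum_{i=0}^{n-1}u^{n-1-i}(\zeta t)^i .\tag{7}$$
The sum equals $(u^n-t^n)/(u-\zeta t)$ if $u\ne\zeta t$, and $nu^{n-1}$ if $u=\zeta t$.

*Step 2: test vectors.* We use the following $2n-8$ variations.

- For $j=(m,\rho)\in J$, let $\xi_j^\pm$ have $\zeta=\omega^{\pm m}$ and $(a^*,b^*,c^*)=(-1,0,\rho^2\zeta)$. Thus $\varphi(t)=\lambda(\rho^2\zeta t^2-1)$.
- For even $n$, let $\eta_1,\eta_2$ have $\zeta=-1$ and $(a^*,b^*,c^*)=(0,1,0)$, $(0,0,1)$ respectively.

These are tangent to $\mathcal G$. Indeed, at $\lambda=1$ we have $u,t\in\{1,\omega^{\pm1}\}$, so (7) vanishes unless $u=\zeta t$. For the listed values of $\zeta$, this forces $m=2$, $\zeta=\omega^{\pm2}$ and $t=\omega^{\mp1}$, and then $\varphi(t)=0$. So $\delta M(1)=0$, and (2) applies.

*Step 3: the pairing.* Fix $j=(m,\rho)$ and a test vector. Let $u,t$ be roots, possibly equal, each tending to $t_+$ or $t_-$ as $\lambda\to\lambda_j$. The corresponding entry of $\delta Y^j$ is the limit of $\delta M_{ut}/(\lambda-1)$.

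If $u\ne\zeta t$ at $\lambda_j$, then by Lemma 3
$$\frac{\delta M_{ut}}{\lambda-1}=\frac{\varphi(t)}{\chi'_\lambda(u)}\cdot\frac{N^o_{uu}-N^o_{tt}}{u-\zeta t}\longrightarrow0 .$$
Since $\zeta\neq1$, this covers the two diagonal entries.

If $u=\zeta t$ at $\lambda_j$, then $(u,t)\to(t_\pm,t_\mp)$ and $\zeta=\omega^{\pm m}$. So the test vector is $\xi^\pm_{(m,\sigma)}$ with $\sigma\in\{\rho,1/\rho\}$. The sum in (7) tends to $nt_\pm^{n-1}\ne0$, so the entry is a nonzero multiple of
$$\lim_{\lambda\to\lambda_j}\frac{\sigma^2\zeta t^2-1}{\lambda-1}.$$
For $m>2$ this limit is $(\sigma^2\rho^2-1)/(\lambda_j-1)$, which is nonzero for $\sigma=\rho$ and zero for $\sigma=1/\rho$. For $m=2$ it is $2t^{-1}\,\mathrm dt/\mathrm d\lambda$ at $\lambda=1$, which is nonzero by (6).

Thus, among the test vectors, $\mathrm dY^j_{+-}$ is nonzero exactly on $\xi_j^+$, and $\mathrm dY^j_{-+}$ exactly on $\xi_j^-$.

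For even $n$, the forms $\mathrm dh_1$ and $\mathrm dh_2$ are nonzero multiples of
$$\sum_i(-1)^i\delta b_i\qquad\text{and}\qquad\sum_i(-1)^i(\delta c_i-s\,\delta a_i).$$
Among the test vectors, they are nonzero exactly on $\eta_1$ and on $\eta_2$ respectively.

So the $2n-8$ covectors and the $2n-8$ test vectors pair by an invertible diagonal matrix. Since $\dim\mathcal C_n=2n-8$, both families give bases. The forms $\mathrm dY^j_{++}$ and $\mathrm dY^j_{--}$ vanish on all test vectors, so they are zero. ∎

## 4. Proof of the Theorem

Write $O(r)$ for a function vanishing to order at least $r$ at $o$. By Lemma 4, $\mathcal C_n$ has local coordinates $p_j,q_j$ ($j\in J$), together with $h_1,h_2$ for even $n$, such that on $\mathcal G$
$$Y^j_{+-}=p_j+O(2),\qquad Y^j_{-+}=q_j+O(2),\qquad Y^j_{++},\,Y^j_{--}=O(2).$$

**Independence of the integrals.** Consider the integral $F_j=\det(\nu_jI-N(\lambda_j))$. Expanding the determinant gives
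$$F_j=\det\big(\operatorname{diag}(0,0,\nu_j-\mu_j)-Y^j\big)=(\mu_j-\nu_j)\,p_jq_j+O(3).$$

For odd $n$, the Jacobian determinant of $(F_j)$ with respect to $(q_j)$ has as its lowest term a nonzero multiple of $\prod p_j$. For even $n$, the Jacobian determinant of $(F_j,h_1^2,h_2^2)$ with respect to $(q_j,h_1,h_2)$ has as its lowest term a nonzero multiple of $h_1h_2\prod p_j$.

So the generic rank of $\mathrm dR$ is at least $d$ for odd $n$, and at least $d+2$ for even $n$. In both cases this bound equals $2n-8-d$.

**Independence of the vector fields.** At $o$, the series
$$L=(1+sS^2)^{-1}(sS+S^3)=s^{-1}S+\cdots$$
has constant coefficients. Hence $P_k^o=f_k(S^2)$ for a polynomial $f_k$ of degree exactly $k$.

The operator $P_k^o$ multiplies each of the three coordinates of $V^o$ by a constant. So $X_k$ vanishes at $o\in\mathcal G$, and therefore maps $O(2)$ to $O(2)$. Also, $\Pi_k^o=f_k(C^2)$ is diagonal.

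By (4) at $\lambda=\lambda_j$,
$$X_kY^j=[\Pi_k^o,Y^j]+[\Pi_k,N^o(\lambda_j)]+O(2).$$
The $(+,-)$ entry of the second commutator is zero. Therefore, for $j=(m,\rho)$,
$$X_kp_j=\kappa_{kj}\,p_j+O(2),\qquad \kappa_{kj}=f_k(\rho^2\omega^m)-f_k(\rho^2\omega^{-m}).$$

The $2d$ numbers $\rho^2\omega^{\pm m}$ are distinct, since the modulus determines $\rho$ and the argument determines $\pm m$. The polynomials $1,f_1,\dots,f_{2d-1}$ span all polynomials of degree less than $2d$, so their linear combinations take arbitrary values at these points. Hence the matrix $(\kappa_{kj})_{1\le k<2d,\ j\in J}$ has rank $d$.

Choose $d$ independent rows, and let $Z_1,\dots,Z_d$ be the corresponding fields $X_k$. The lowest term of $\det(Z_ip_j)$ is a nonzero multiple of $\prod p_j$. So $Z_1,\dots,Z_d$ are generically independent on $\mathcal C_n$.

**Conclusion.** Let $U\subset\mathcal C_n$ be the set where $Z_1,\dots,Z_d$ are independent and $\operatorname{rank}\mathrm dR\ge2n-8-d$. It is Zariski open and, as we have just shown, nonempty. It is defined over $\mathbb Q$, so it is dense and of full measure for both $K=\mathbb C$ and $K=\mathbb R$.

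By Lemma 1, the fields $Z_i$ commute and lie in $\ker\mathrm dR$. So on $U$ the rank of $\mathrm dR$ is exactly $2n-8-d$, and the $Z_i$ form a basis of its kernel. The constant rank theorem gives statement 2.

By Lemma 2, $T$ preserves $R$ and the $Z_i$. Its differential is invertible, so it also preserves $U$. This gives statement 1. ∎

## 5. Complement: convex polygons

The Theorem is now proved. For completeness we also derive its consequence for real convex polygons, stated as a corollary in [OST2]. Convex polygons form an open subset of $\mathcal C_n$, on which $T$ is everywhere defined and which $T$ preserves [S1].

**Corollary.** *Almost every convex polygon lies on a $T$-invariant finite union of $d$-dimensional tori with a $T$-invariant affine structure. A power of $T$ acts on each torus by a translation.*

We need compactness, which goes back to Schwartz [S1, S2]. We also need an invariant volume form, to show that the $Z_i$ stay independent along a whole component of a generic level set.

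**Lemma 5.** *The convex polygons with a given value of $R$ form a compact set.*

*Proof.* Write $[i,j,k]=\det(V_i,V_j,V_k)$. A polygon is convex if and only if it has a lift with $[i,j,k]>0$ for $i<j<k<i+n$. For such a lift $a,b,c>0$, and (1) gives
$$c_ic_{i+1}-b_{i+1}=\frac{[i,i+1,i+4]}{[i,i+1,i+2]}>0,\qquad b_ib_{i+1}-a_{i+1}c_i=\frac{[i,i+3,i+4]}{[i,i+1,i+2]}>0.$$

We have $\prod a_i=1$. The products $\prod b_i$ and $\prod c_i$ are fixed, being the coefficients of $z$ in $R(z,0)$ and of $\lambda^n$ in $\operatorname{tr}M$. Use a positive rescaling to make all $c_i$ equal. The inequalities then bound the $b_i$ and $a_i$ from above, and the fixed products bound them away from zero.

Take $V_0,V_1,V_2$ to be the standard basis. Any sequence of such lifts then has a subsequence converging to a periodic $V$ with $[i,i+1,i+2]>0$, and with $[i,j,k]\ge0$ for $i<j<k<i+n$. It remains to show that the last inequalities are strict.

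The linear form $\sum_{i\in\mathbb Z/n}\det(V_i,V_{i+1},\cdot)$ is positive on every $V_k$. So if three of the $n$ vectors were dependent, one of them, say $V_j$, would be a nonnegative combination of the other two. This is impossible, because $\det(V_{j-1},\cdot,V_{j+1})$ is positive on $V_j$ and nonpositive on all the others. ∎

**Lemma 6.** *The fields $X_k$ preserve a nowhere vanishing volume form $\Omega$ on $\mathcal C_n$.*

*Proof.* Equations (3) define $X_k$ on the space of all nowhere zero periodic $(a,b,c)$, and $\dot M=[\Pi_k,M]$ still holds there. Let $e,\tilde e$ be the $S^0$-coefficients of $L^{2k},\tilde L^{2k}$. Then (3) reads
$$\dot a_i=(\tilde e_i-e_i)a_i,\qquad\dot b_i=(\tilde e_i-e_{i+1})b_i,\qquad\dot c_i=0.$$

Let $\operatorname{Tr}$ denote the sum of the $S^0$-coefficient over a period. It vanishes on commutators. Put $H=\operatorname{Tr}L^{2k}/(2k)=\operatorname{Tr}\tilde L^{2k}/(2k)$, and introduce the commuting derivations
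$$\alpha_i=a_i\partial_{a_i},\qquad \beta_i=b_i\partial_{b_i},\qquad \gamma_i=c_i\partial_{c_i}.$$
Varying $A$ to $(1+\varepsilon g)A$, and then to $A(1+\varepsilon g)$, gives
$$\tilde e_i=-(\alpha_i+\gamma_i)H,\qquad e_i=-(\alpha_i+\gamma_{i-2})H .$$

Set $\sigma_i=\alpha_i+\beta_i+\gamma_i$ and $\tau_i=\alpha_{i+3}+\beta_{i+2}+\gamma_{i+1}$. Invariance of $H$ under rescaling says that $(\tau_i-\sigma_i)H=0$. The divergence of $X_k$ with respect to $\Omega_0=\bigwedge_i \mathrm da_i\,\mathrm db_i\,\mathrm dc_i/(a_ib_ic_i)$ is therefore
$$\sum_i\big(\alpha_i(\tilde e_i-e_i)+\beta_i(\tilde e_i-e_{i+1})\big)=\tfrac12\sum_i(\tau_i^2-\sigma_i^2)H=\tfrac12\sum_i(\tau_i+\sigma_i)(\tau_i-\sigma_i)H=0.$$

By (2), the nine entries of $M(1)$ have independent differentials along $\mathcal G$. Dividing $\Omega_0$ by their wedge product gives a volume form on $\mathcal G$. The flows and the rescalings preserve it, because they preserve $\Omega_0$ and act on $M(1)-I$ by conjugations, which have determinant one.

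The group of rescalings modulo constants acts freely on $\mathcal G$ and commutes with the flows. Contracting the volume form with its $n-1$ generators gives $\Omega$. ∎

*Proof of the Corollary.* Put $r=2n-8-d$, and choose generically independent coefficients $\Phi=(\Phi_1,\dots,\Phi_r)$ of $R$. The critical values of $\Phi$ form a null set by Sard's theorem, and $\Phi$ is a submersion almost everywhere. So $\Phi(v)$ is a regular value for almost every convex $v\in U$. Fix such a $v$.

The $d$-manifold $\Sigma=\Phi^{-1}(\Phi(v))$ carries the volume form $\Omega/(\mathrm d\Phi_1\wedge\dots\wedge\mathrm d\Phi_r)$, which the commuting fields $Z_i$ preserve. Its value $\theta$ on $(Z_1,\dots,Z_d)$ therefore satisfies $Z_i\theta=0$. Thus $\mathrm d\theta=0$ wherever $\theta\ne0$, so $\theta^2$ is locally constant. Hence $\Sigma\cap U=\{\theta\ne0\}$ is closed in $\Sigma$.

By Lemma 5 and the Theorem, the convex polygons in $U$ with $R=R(v)$ form a compact $T$-invariant $d$-manifold framed by the $Z_i$. Each of its finitely many components is a compact orbit of a locally free $\mathbb R^d$-action, hence a torus. The map $T$ is injective and commutes with this action. So it permutes the tori, and a power of $T$ translates each of them. ∎
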